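\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\qh}{\overline{q}}
\newcommand{\ql}{\underline{q}}
\newcommand{\WB}{W^{\mathrm{B}}}
\newcommand{\WE}{W^{\mathrm{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Price of Ex-Post Incentives\\ under Costly Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal allocates goods of different qualities without money and can pay to verify what agents report. We determine how much she can lose by requiring truth-telling to be optimal ex post rather than in expectation. If values are nonnegative and each agent's lowest positive quality is at least $\delta$ times his highest, the best Bayesian mechanism earns at most $2-\delta$ times as much as the best ex-post mechanism. This constant is sharp for every $\delta$, and a mechanism that uses one default value per agent attains the guarantee. The worst-case ratio is exactly $1/(1-p)$ if verification detects a lie with probability $p<1$. With values of both signs and $\delta<1$, it is exactly $2$ under free disposal and is unbounded otherwise.
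\end{abstract}

\section{Introduction}

A mechanism is easier to use if its participants need not guess what the others know. A designer may therefore insist that honesty be optimal whatever the others report. In several leading models this requirement is free, because the best Bayesian mechanism can be replaced by an ex-post incentive compatible one. Where it is not free, the designer needs to know how much it can cost.

Consider a housing authority with renovated and basic apartments, which can inspect a family's claim of need. Or consider a ministry that can modernize the schools of one region and give smaller grants to a few schools elsewhere, and which can audit applications. Neither institution can sell what it allocates, so each relies on verification. When an applicant either receives a given good or does not, ex-post incentives are known to be free (Ben-Porath, Dekel and Lipman, 2014; Erlanson and Kleiner, 2019, 2020). Hu and Li (2026) recently showed that this can fail once there are two positive quality levels. The loss in their example is about $0.3$ percent of welfare, which raises the question of how large it can be.

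We answer this question for general feasibility constraints. A principal chooses a vector of qualities from an arbitrary finite set. Each agent wants a high quality and privately knows the principal's value per unit of quality given to him. The principal can learn this value at a cost, and an agent caught lying receives nothing. Let $\delta$ be the smallest ratio between an agent's lowest positive quality and his highest quality. We show that the worst-case ratio between the Bayesian and the ex-post optimum is exactly $2-\delta$.

The guarantee comes from a simple mechanism. The principal consults each agent with probability $1/(2-\delta)$ and treats the others as having their mean value. A consulted agent is credited with a \emph{default value}, unless his report, net of the verification cost, is worth more. The principal maximizes the total credit. She verifies an agent only if his report raises his quality, and then just often enough to remove the gain from lying.

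The analysis has two lessons. First, with accurate verification and nonnegative values, robustness costs little when the goods are similar, and never more than half of welfare. Second, both conditions matter. If a lie escapes detection with any positive probability, there are environments in which ex-post mechanisms barely improve on ignoring all reports, while Bayesian mechanisms gain as much as incentives allow. The table gives the exact worst-case ratios.

\begin{center}
\begin{tabular}{lcc}
\hline
 & $\delta=1$ & $\delta<1$\\
\hline
Nonnegative values & $1$ & $2-\delta$\\
Values of both signs, free disposal & $1$ & $2$\\
Values of both signs, no free disposal & $1$ & $\infty$\\
Nonnegative values, detection probability $p<1$ & $1/(1-p)$ & $1/(1-p)$\\
\hline
\end{tabular}
\end{center}

To see where the loss comes from, call the expected quality of an agent's worst-off type his \emph{floor}. The floor works as an allowance: any report may receive that much quality without verification. Because the cost of a verification does not depend on the good, the principal would like to spend the allowance on goods too small to be worth verifying. A Bayesian mechanism can create the allowance at some profiles of the other agents' reports and spend it at others. An ex-post mechanism must create it where it is spent. Our upper bound shows that the principal can keep all the gains from verified allocations together with a fraction $\delta$ of the value of the allowance, or else keep the whole value of the allowance. Our lower bound gives environments in which she can do essentially no better than one of these two options.

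Section~\ref{sec:model} presents the model. Section~\ref{sec:default} defines the mechanism and states its guarantee, and Section~\ref{sec:gap} shows that the guarantee is sharp. Section~\ref{sec:ext} treats imperfect verification and negative values. The remaining proofs are in the Appendix.

\subsection*{Related Literature}

Costly verification goes back to Townsend (1979). Ben-Porath, Dekel and Lipman (2014) remove transfers and show that a single object is optimally allocated by a favored-agent mechanism, which is ex-post incentive compatible. Our default value is their threshold, net of the verification cost, computed for the agent's highest quality. Chua, Hu and Liu (2023) allow several identical objects. Erlanson and Kleiner (2019, 2020) prove the equivalence of Bayesian and ex-post implementation for a single object and for binary collective decisions. We use their formulation of incentive compatibility in terms of worst-off types, and our verification rule extends their rule of verifying decisive reports. Ben-Porath, Dekel and Lipman (2019) obtain robustness for mechanisms with evidence and relate that model to costly verification.

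The closest paper is Hu and Li (2026). They characterize optimal Bayesian mechanisms for assigning items of different qualities. These mechanisms maximize a sum of weights built from type-dependent scores, and our weights are the special case of constant scores. Hu and Li also show that ex-post incentives are free with two quality tiers and can be costly with three, and they study how to compute and approximate the Bayesian optimum. A bound of $2$ on the ratio is elementary (see Section~\ref{sec:default}). Our contribution is the exact constant, including lower bounds that hold against all ex-post mechanisms. The upper bound covers their model. The environments that make it tight involve bundled goods, so we do not determine the best constant for pure assignment problems.

With transfers and one-dimensional linear types, Bayesian and dominant-strategy implementation are equivalent (Manelli and Vincent, 2010; Gershkov et al., 2013). Whitmeyer (2026) characterizes the utility domains on which that equivalence always holds. Finally, randomizing independently between two treatments of each agent is the ``local hedging'' device that Scully and Doval (2024) use for Pandora's box problems.

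\section{Model and Preliminaries}\label{sec:model}

There are a principal and agents $i=1,\dots,n$. The principal chooses a vector $x$ from a finite nonempty set $X\subset\R_+^n$, where $x_i$ is the \emph{quality} that agent $i$ receives. Agent $i$ privately knows his type $t_i\in T_i\subset\R$. Types are independent and have finite means $\mu_i$. Unless we say otherwise, they are nonnegative. Every type of every agent maximizes his expected quality, and there are no transfers.

The principal can verify agent $i$ at cost $c_i>0$ and thereby learn $t_i$. If he has lied, his good is withheld, so that his quality is zero and the other agents are unaffected. Writing $a_i=1$ if $i$ is verified and $a_i=0$ otherwise, the principal's payoff under truthful reporting is $\sum_i(t_ix_i-c_ia_i)$.

We may assume that each agent has positive quality at some $x\in X$. Let $\qh_i$ and $\ql_i$ be the largest and the smallest positive value of $x_i$ on $X$. The \emph{quality ratio} of the environment is
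\[
\delta=\min_i\ \ql_i/\qh_i\in(0,1].
\]

\begin{example}\label{ex:env}
If $X$ consists of the permutations of a vector $(q_1,\dots,q_n)$, we obtain the assignment model of Hu and Li (2026). If $X\subset\{0,1\}^n$, then $\delta=1$. This covers a single object, several identical objects, and a public project that all agents favor.
\end{example}

As in Ben-Porath, Dekel and Lipman (2014) and Hu and Li (2026), we work with direct mechanisms. A \emph{mechanism} measurably assigns to each report profile $t$ a lottery over pairs $(x,a)\in X\times\{0,1\}^n$. Agent $i$'s total and unverified qualities are
\[
Q_i(t)=\E[x_i\mid t],\qquad B_i(t)=\E[x_i(1-a_i)\mid t].
\]
He obtains the first if his report is true and the second if it is false. Let $\bar Q_i(t_i)$ and $\bar B_i(t_i)$ denote their expectations over $t_{-i}$.

\begin{definition}\label{def:ic}
A mechanism is \emph{Bayesian incentive compatible (BIC)} if $\bar Q_i(t_i)\ge\bar B_i(t_i')$ for all $i,t_i,t_i'$. It is \emph{ex-post incentive compatible (EPIC)} if $Q_i(t_i,t_{-i})\ge B_i(t_i',t_{-i})$ for all $i,t_i,t_i',t_{-i}$.
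\end{definition}

Since a penalty affects only the liar, truth-telling is a dominant strategy in an EPIC mechanism. Let $\WB$ and $\WE$ be the suprema of the principal's expected payoff over BIC and over EPIC mechanisms. Clearly $\WE\le\WB$. We want to know how large $\WB/\WE$ can be.

The first lemma splits the payoff of a BIC mechanism into a verified and an unverified part. It rests on the worst-off type argument of Ben-Porath, Dekel and Lipman (2014) and Erlanson and Kleiner (2020), and appears for assignment problems in Hu and Li (2026). It holds for types of either sign.

\begin{lemma}\label{lem:floor}
Take a BIC mechanism and let $b_i=\inf_{t_i}\bar Q_i(t_i)$. There is a BIC mechanism with the same allocation rule and a weakly higher payoff in which $\bar B_i(t_i)=b_i$ for all $i$ and $t_i$. Its payoff is
\begin{equation}\label{eq:split}
\sum_i(A_i+b_i\mu_i),\qquad\text{where }A_i=\E[a_i(t_ix_i-c_i)].
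\end{equation}
\end{lemma}

\begin{proof}
BIC says that $\bar B_i(t_i)\le b_i\le\bar Q_i(t_i)$ for all $t_i$. If $\bar B_i(t_i)<b_i$, cancel each verification of the report $t_i$ with probability
\[
\frac{b_i-\bar B_i(t_i)}{\bar Q_i(t_i)-\bar B_i(t_i)}.
\]
This raises $\bar B_i(t_i)$ to $b_i$, preserves BIC and saves costs. The unverified allocations to agent $i$ then yield $\E[t_i\bar B_i(t_i)]=b_i\mu_i$.
\end{proof}

\section{Default-value mechanisms}\label{sec:default}

We first define the mechanism and state its guarantee. We then look more closely at the default values.

\subsection{The mechanism and its guarantee}

Agent $i$'s \emph{default value} $s_i$ is the solution of
\begin{equation}\label{eq:default}
\E\big[\min\{t_i-s_i,\ c_i/\qh_i\}\big]=0.
\end{equation}
The left side is continuous in $s_i$ and falls from $c_i/\qh_i$ to $-\infty$, strictly once it is below $c_i/\qh_i$. So there is a unique solution. If types are nonnegative, the left side is positive for $s_i<0$, and hence $s_i\ge0$.

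Fix a set $J$ of \emph{consulted} agents. Given reports $t$, the \emph{default-value mechanism} selects $x\in X$ and $V\subset J$ to maximize
\begin{equation}\label{eq:weight}
\sum_{i\in V}(t_ix_i-c_i)+\sum_{i\in J\setminus V}s_ix_i+\sum_{i\notin J}\mu_ix_i.
\end{equation}
Ties are broken by a fixed order on the pairs $(x,V)$. For $i\in J$, let $\varphi_i(t_{-i})$ be the quality of agent $i$ in the pair that would be selected under the restriction $i\notin V$. It does not depend on $t_i$. The mechanism implements $x$ and verifies each $i\in V$ with probability
\[
1-\varphi_i(t_{-i})/x_i.
\]
Nobody else is verified.

\begin{remark}[The mechanism is well defined and EPIC]\label{rem:epic}
Fix $i\in J$ and $t$, and write $\varphi=\varphi_i(t_{-i})$. If the selected pair has $i\notin V$, it is the pair that defines $\varphi$, so $x_i=\varphi$.

Suppose $i\in V$. Removing $i$ from $V$ cannot increase \eqref{eq:weight}, so $x_i(t_i-s_i)\ge c_i>0$. Thus $x_i>0$ and $t_i>s_i$. Let $R$ and $R_0$ be the sums of the other agents' terms in the selected pair and in the pair that defines $\varphi$. Adding $i$ to the set $V$ of the latter pair, and removing him from that of the former, gives
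\[
t_ix_i-c_i+R\ge t_i\varphi-c_i+R_0,\qquad s_i\varphi+R_0\ge s_ix_i+R.
\]
The sum of these inequalities is $(x_i-\varphi)(t_i-s_i)\ge0$. Hence $x_i\ge\varphi$, and the verification probability lies in $[0,1]$.

In both cases $B_i(t)=\varphi_i(t_{-i})\le Q_i(t)$, which gives the ex-post constraints of agent $i$. The reports of agents outside $J$ are ignored. So the mechanism is EPIC, and it remains so if $J$ is drawn at random independently of the reports.
\end{remark}

\begin{theorem}\label{thm:upper}
Consider an environment with nonnegative types and quality ratio $\delta$. If each agent is consulted independently with probability $1/(2-\delta)$, the default-value mechanism earns at least $\WB/(2-\delta)$. In particular,
\[
\WB\le(2-\delta)\,\WE.
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Some fixed set $J$ does at least as well as the random one, so the guarantee can also be met with a deterministic allocation rule.

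The two parts of \eqref{eq:split} explain the result. The principal can earn the first part by relying only on verified reports, and the second by ignoring all reports. This already gives the factor $2$. To do better she must earn some of both.

The default value serves this purpose. When a consulted agent is not in $V$, the objective \eqref{eq:weight} misstates his contribution by $\varphi_i(t_i-s_i)$. When he is in $V$, it charges the full verification cost, although the principal saves at least $\varphi_ic_i/\qh_i$. By \eqref{eq:default}, these errors favor the principal on average, at every profile of the other agents' reports. Her payoff is therefore at least the expected maximum of \eqref{eq:weight}.

We bound that maximum by evaluating \eqref{eq:weight} at the allocation of any BIC mechanism. A consulted agent contributes at least $A_i+\delta b_i\mu_i$, and an agent who is not consulted contributes at least $b_i\mu_i$. The probability $1/(2-\delta)$ puts equal weight on the two parts of \eqref{eq:split}.

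\subsection{Default values and a sharper guarantee}

Equation \eqref{eq:default} can be written as $\E[\max\{s_i,t_i-c_i/\qh_i\}]=\mu_i$. The default value is thus at most the mean, and it weakly increases with the verification cost. It depends on the feasible set only through $\qh_i$, and not at all on the other agents' distributions.

The proof of Theorem~\ref{thm:upper} remains valid if $\delta$ is replaced throughout by
\begin{equation}\label{eq:hat}
\hat\delta=\min_i\ \frac{s_i+c_i/\qh_i}{s_i+c_i/\ql_i}\ \ge\ \delta.
\end{equation}
Ex-post incentives are therefore nearly free when verification costs per unit of quality are small relative to the default values.

\begin{example}
In the example of Hu and Li (2026), three agents have types uniform on $\{2,3,4\}$, the cost is $1/4$, and the qualities are $(1,1/3,0)$. The default value is $5/2$. For the better item, the three reports are credited with $5/2$, $11/4$ and $15/4$. For the lesser item they are credited with $5/6$, $5/6$ and $13/12$, so the two lower reports are pooled. Here $\hat\delta=11/13$, and the guarantee is $13/15$ of the Bayesian optimum.
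\end{example}

\section{The BIC-EPIC gap}\label{sec:gap}

Default-value mechanisms are a small part of the class of EPIC mechanisms. In the worst case, however, no other EPIC mechanism improves on their guarantee.

\begin{theorem}\label{thm:lower}
For every $\delta\in(0,1)$ and $\varepsilon>0$ there is an environment with qualities in $\{0,\delta,1\}$, identically distributed types in $\{0,1\}$ and a common verification cost, in which $\WE>0$ and
\[
\WB\ge(2-\delta-\varepsilon)\,\WE.
\]
\end{theorem}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the supremum of $\WB/\WE$ over environments with quality ratio $\delta$ is exactly $2-\delta$. The following example describes the construction. Appendix~\ref{app:lower} contains the proof.

\begin{example}\label{ex:districts}
There are $K$ large districts, each made up of teams of $r$ agents. The principal gives quality $1$ to everyone in one district. She can also give quality $\delta$ to a limited number of teams in the other districts. An agent has type $1$ (``high'') with a small probability and type $0$ otherwise. There is about enough capacity to serve the teams whose members are all high. Verification costs $\delta$, so a team good yields no gain if its recipient is verified.

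Normalize the expected value of the district good to one. A Bayesian mechanism picks the district at random, which gives every agent a floor of $1/K$. It verifies the high reports in that district and earns $1-\delta$. The allowance of the high types is then unused, so it can serve the all-high teams without verification. We choose the parameters so that this earns about one more unit. The total is about $2-\delta$.

An ex-post mechanism can give a member of an all-high team his good unverified only if he would have been treated equally well after a low report. It must therefore compensate low types whose teammates are high. These agents far outnumber the members of all-high teams, so there are too few team goods for them. They also form a tiny share of every district, so the district good cannot be aimed at them. The team goods thus yield almost nothing, and the total is about one.
\end{example}

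\section{Imperfect Verification and Negative Values}\label{sec:ext}

We now relax two assumptions in turn. In each case a variant of Example~\ref{ex:districts} gives the exact worst-case ratio. The proofs are in Appendix~\ref{app:ext}.

\subsection{Imperfect verification}

Suppose, as in Erlanson and Kleiner (2020), that verification exposes a lie with probability $p\in(0,1)$ and otherwise confirms the report. Equivalently, an exposed liar loses only a fraction $p$ of his quality, a limited penalty of the kind studied by Mylovanov and Zapechelnyuk (2017). Definition~\ref{def:ic} now applies with
\[
B_i(t)=\E[x_i(1-pa_i)\mid t].
\]

\begin{theorem}\label{thm:imperfect}
Let types be nonnegative and let $p\in(0,1)$. A mechanism that ignores all reports earns at least $(1-p)\WB$. For every $\delta\in(0,1]$, the supremum of $\WB/\WE$ over environments with quality ratio $\delta$ is $1/(1-p)$.
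\end{theorem}

The worst-case ratio thus grows without bound as verification becomes more accurate, and then drops to $2-\delta$ when it is perfect. With any chance of undetected lying, every good given to a high type must be backed by a floor, even if he is verified. A Bayesian mechanism can provide that floor wherever it is cheapest, and greater accuracy lets it support more with a given floor.

\subsection{Negative values}

We return to perfect verification and allow types of both signs, as when $t_i$ is a benefit net of a production cost. We say that there is \emph{free disposal} if $X$ is closed under replacing coordinates by zero.

\begin{proposition}\label{prop:signed}
Suppose that types may be negative.
\begin{enumerate}
\item[(i)] If $\delta=1$, the default-value mechanism that consults every agent earns $\WB$.
\item[(ii)] Under free disposal, $\WB\le2\WE$. For each $\delta<1$, the constant $2$ cannot be lowered.
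\item[(iii)] For each $\delta<1$ and $C>0$ there is an environment without free disposal, with quality ratio $\delta$, in which $\WB>C\,\WE\ge0$.
\end{enumerate}
\end{proposition}

Part (i) recovers, for arbitrary feasible sets, the conclusion that ex-post incentives are free with binary outcomes. Parts (ii) and (iii) show that with negative values this conclusion has no approximate version for $\delta$ close to one.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We first show that the mechanism earns at least the expected maximum of \eqref{eq:weight}. We then compare this maximum with \eqref{eq:split}. Define
\[
w_i^J(t_i,q)=\begin{cases}\max\{s_iq,\ t_iq-c_i\}&\text{if }i\in J,\\ \mu_iq&\text{if }i\notin J.\end{cases}
\]
The maximum of \eqref{eq:weight} equals $\max_{x\in X}\sum_iw_i^J(t_i,x_i)$. Let $D(J)$ be its expectation.

\begin{lemma}\label{lem:value}
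For types of either sign, the default-value mechanism with consulted set $J$ earns at least $D(J)$.
\end{lemma}

\begin{proof}
Let $\Delta_i(t)$ be the principal's expected payoff from agent $i$ at the profile $t$, minus his term in \eqref{eq:weight} at the selected pair. It suffices to show that $\E[\Delta_i]\ge0$.

If $i\notin J$, then $\Delta_i=(t_i-\mu_i)x_i$ and $x_i$ does not depend on $t_i$. Hence $\E[\Delta_i]=0$.

Let $i\in J$ and write $\varphi=\varphi_i(t_{-i})\ge0$. If $i\notin V$, then $x_i=\varphi$ by Remark~\ref{rem:epic}, so $\Delta_i=\varphi(t_i-s_i)$. If $i\in V$, then
\[
\Delta_i=t_ix_i-c_i\Big(1-\frac{\varphi}{x_i}\Big)-(t_ix_i-c_i)=\frac{\varphi c_i}{x_i}\ge\frac{\varphi c_i}{\qh_i}.
\]
In both cases $\Delta_i\ge\varphi_i(t_{-i})\min\{t_i-s_i,c_i/\qh_i\}$. By independence and \eqref{eq:default}, the right side has mean zero.
\end{proof}

\begin{lemma}\label{lem:scalar}
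Let $g_i(t_i)=\max\{s_i,\ t_i-c_i/\ql_i\}$. If types are nonnegative, then $\E[g_i(t_i)]\ge\hat\delta\mu_i\ge\delta\mu_i$.
\end{lemma}

\begin{proof}
Put $u=s_i+c_i/\qh_i$ and $v=s_i+c_i/\ql_i$. Since $s_i\ge0$, we have $0<u\le v$ and $u/v\ge\ql_i/\qh_i$. This proves the inequality in \eqref{eq:hat}. Equation \eqref{eq:default} says that $s_i=\E[\min\{t_i,u\}]$. As $g_i(t_i)=s_i+\max\{t_i-v,0\}$, we obtain
\[
\E[g_i(t_i)]=\E[h(t_i)],\qquad h(z)=\min\{z,u\}+\max\{z-v,0\}.
\]
We have $h(z)=z$ on $[0,u]$, $h(z)=u$ on $[u,v]$, and $h(z)=u+z-v$ on $[v,\infty)$. On each of these intervals $h(z)\ge(u/v)z\ge\hat\delta z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take any BIC mechanism, modify it as in Lemma~\ref{lem:floor}, and let $(x,a)$ be its random outcome. Since $x\in X$,
\begin{equation}\label{eq:eval}
D(J)\ge\sum_i\E[w_i^J(t_i,x_i)]\quad\text{for every }J.
\end{equation}

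Let $i\in J$. If $x_i=0$, then $w_i^J(t_i,x_i)=0$. Otherwise $x_i\ge\ql_i$, so $t_ix_i-c_i\ge x_i(t_i-c_i/\ql_i)$. In both cases $w_i^J(t_i,x_i)\ge x_ig_i(t_i)$. It follows that
\[
w_i^J(t_i,x_i)\ge a_i(t_ix_i-c_i)+(1-a_i)x_ig_i(t_i).
\]
Taking expectations and using $\bar B_i\equiv b_i$ gives
\begin{equation}\label{eq:consulted}
\E[w_i^J(t_i,x_i)]\ge A_i+b_i\,\E[g_i(t_i)].
\end{equation}
By Lemma~\ref{lem:scalar}, the right side is at least $A_i+\delta b_i\mu_i$.

If $i\notin J$, then $\E[w_i^J(t_i,x_i)]=\mu_i\,\E[\bar Q_i(t_i)]\ge b_i\mu_i$.

We now average \eqref{eq:eval} over the random set $J$. By Lemma~\ref{lem:value}, the default-value mechanism earns at least
\[
\sum_i\Big[\frac{A_i+\delta b_i\mu_i}{2-\delta}+\frac{(1-\delta)b_i\mu_i}{2-\delta}\Big]=\frac1{2-\delta}\sum_i(A_i+b_i\mu_i).
\]
By Lemma~\ref{lem:floor}, the last sum is at least the payoff of the BIC mechanism we started from. Taking the supremum proves the guarantee, and Remark~\ref{rem:epic} shows that the mechanism is EPIC.
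\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We define a family of environments that will also serve for Section~\ref{sec:ext}. Fix $\delta\in(0,1]$, $\kappa>0$, $\lambda\ge0$ and a common cost $c>0$. Choose integers $r\ge2$, $K>\max\{1,\kappa/\delta\}$ and $M\ge1$, and set
\[
\pi=\Big(\frac{\kappa}{\delta K}\Big)^{1/(r-1)},\qquad
\ell=\frac{\lambda\pi}{1-\pi},\qquad
L=\Big\lceil\frac{\kappa\pi M}{\delta}\Big\rceil,\qquad
N=r\pi M.
\]
There are $K$ districts, each consisting of $M$ teams of $r$ agents. An agent is \emph{high}, with type $1$, with probability $\pi$. Otherwise he is \emph{low}, with type $-\ell$. Thus $N$ is the expected number of high agents in a district.

The set $X^\circ$ consists of the vectors that give quality $1$ to all agents of one district, quality $\delta$ to all members of at most $L$ teams outside that district, and zero to everyone else. Let $X^+$ be the closure of $X^\circ$ under replacing coordinates by zero. Both sets have quality ratio $\delta$. For each $x\in X^+$ fix a decomposition $x=x^D+x^T$, where $x^D\in\{0,1\}^n$ is supported in one district and $x^T\in\{0,\delta\}^n$ is supported in at most $L$ teams outside it. For $x\in X^\circ$, choose it so that $x^D$ is the indicator of a whole district.

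Below, $o(1)$ denotes a term that does not depend on the mechanism and vanishes as $M\to\infty$ with all other parameters fixed. Suppose each team carries the same bounded function of its members' types, with mean $m$, and let $Z_k$ be the sum over the teams of district $k$. Then
\begin{equation}\label{eq:lln}
\E\big[\max_kZ_k\big]\le mM+\sum_k\E|Z_k-mM|=mM+O(\sqrt M).
\end{equation}
In particular, every mechanism on $X^+$ satisfies
\begin{equation}\label{eq:district}
\E\Big[\sum_i\1\{t_i=1\}\,x_i^D\Big]\le N(1+o(1)).
\end{equation}

Call a team \emph{unanimous} if all its members report high. The \emph{benchmark rule} picks a district uniformly at random and serves the unanimous teams outside it. If there are more than $L$ of them, it serves $L$ chosen uniformly at random. Its outcomes lie in $X^\circ$.

\begin{lemma}\label{lem:bench}
Under the benchmark rule, every report receives interim quality $1/K$ from the district good. The interim quality from team goods is zero for a low report and at most $\kappa/K$ for a high report. The expected value of the district good is $N(1-\lambda)$, and that of the team goods is $N\big(\kappa(1-1/K)+o(1)\big)$.
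\end{lemma}

\begin{proof}
A low agent is never in a unanimous team. A high agent is in one with probability $\pi^{r-1}$, and $\delta\pi^{r-1}=\kappa/K$. The district good is worth $rM(\pi-(1-\pi)\ell)=N(1-\lambda)$.

The number $G$ of unanimous teams outside the chosen district is binomial, with mean
\[
(K-1)M\pi^r=(1-1/K)\,\kappa\pi M/\delta\le L.
\]
Hence $\E[\min\{G,L\}]=\E[G]+O(\sqrt M)$. Each served team is worth $\delta r$, which gives the last claim.
\end{proof}

The next lemma shows that ex-post constraints leave little value in the team goods.

\begin{lemma}\label{lem:teams}
Take a mechanism on $X^+$ and a constant $\Lambda\ge1$. Suppose that functions $y_i(t_{-i})\ge0$ satisfy, for all $i$ and $t_{-i}$,
\[
y_i(t_{-i})\le\E[x_i^T\mid(1,t_{-i})]\qquad\text{and}\qquad y_i(t_{-i})\le\Lambda\,Q_i(-\ell,t_{-i}).
\]
Then $Y=\sum_i\pi\,\E[y_i(t_{-i})]$ satisfies
\begin{equation}\label{eq:eta}
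Y\le N(\eta+o(1)),\qquad\text{where }\ \eta=\frac\kappa r+\frac{\Lambda(r+\kappa)\pi}{1-\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_i$ be the event that some teammate of $i$ is high. It depends only on $t_{-i}$ and has probability at most $r\pi$.

Outside $S_i$ we use the first inequality. A team contains at most one high agent who has no high teammate, and at most $L$ teams are served. Therefore
\[
\sum_i\pi\,\E[y_i\1_{S_i^c}]\le\E\Big[\sum_i\1\{t_i=1\}\1_{S_i^c}\,x_i^T\Big]\le\delta L=N\Big(\frac\kappa r+o(1)\Big).
\]

On $S_i$ we use the second inequality. By independence,
\[
\sum_i\pi\,\E[y_i\1_{S_i}]\le\frac{\Lambda\pi}{1-\pi}\,\E\Big[\sum_i\1\{t_i=-\ell\}\1_{S_i}\,(x_i^D+x_i^T)\Big].
\]
The team goods contribute at most $\delta rL=N(\kappa+o(1))$ to the last expectation. The district good contributes at most the expected maximum, over districts, of the number of agents $i$ in the district for whom $S_i$ occurs. The mean number of such agents in a team is at most $r^2\pi$. By \eqref{eq:lln}, this contribution is at most $N(r+o(1))$. Adding the bounds gives \eqref{eq:eta}.
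\end{proof}

For fixed $r$ we have $\pi\to0$ as $K\to\infty$. Hence $\eta$, $1/K$ and the $o(1)$ terms can all be made arbitrarily small by choosing first $r$, then $K$, and then $M$ large. We refer to this as \emph{passing to the limit}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=1$ and $c=\delta$, and let the feasible set be $X^\circ$ or $X^+$. For later use we keep $\lambda$ general until the last step.

Use the benchmark rule and verify exactly the high reports in the chosen district. By Lemma~\ref{lem:bench}, both reports have interim total quality at least $1/K$ and interim unverified quality at most $1/K$. So the mechanism is BIC. Its expected verification cost is $\delta N$, and therefore
\begin{equation}\label{eq:WB}
\WB\ge N\big(2-\delta-\lambda-1/K+o(1)\big).
\end{equation}

Now take any EPIC mechanism. The payoff from a high agent satisfies
\[
x_i-\delta a_i\le x_i^D(1-\delta a_i)+x_i^T(1-a_i).
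\]
Indeed, equality holds if $x_i^D=1$ or $x_i^T=\delta$, and otherwise the left side is nonpositive and the right side is zero. The payoff from a low agent is at most $-\ell x_i$. Put
\[
y_i(t_{-i})=\E[x_i^T(1-a_i)\mid(1,t_{-i})].
\]
By EPIC, $y_i(t_{-i})\le B_i(1,t_{-i})\le Q_i(-\ell,t_{-i})$, so Lemma~\ref{lem:teams} applies with $\Lambda=1$. The payoff $W$ of the mechanism thus satisfies
\begin{equation}\label{eq:WE}
W\le\E\Big[\sum_i\1\{t_i=1\}\,x_i^D(1-\delta a_i)\Big]-\ell\,\E\Big[\sum_i\1\{t_i=-\ell\}\,x_i\Big]+N(\eta+o(1)).
\end{equation}

Finally set $\lambda=0$, so that the types are $0$ and $1$. By \eqref{eq:district} and \eqref{eq:WE}, $\WE\le N(1+\eta+o(1))$. Serving a fixed district shows that $\WE\ge N>0$. Comparing with \eqref{eq:WB} and passing to the limit proves the theorem.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:imperfect}]
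Take a BIC mechanism and let $b_i=\inf_{t_i}\bar Q_i(t_i)$. For every $t_i$ we have $(1-p)\bar Q_i(t_i)\le\bar B_i(t_i)\le b_i\le\E[x_i]$. Its payoff is therefore at most
\[
\sum_i\E[t_i\bar Q_i(t_i)]\le\frac1{1-p}\sum_i\mu_i\,\E[x_i]\le\frac1{1-p}\max_{x\in X}\sum_i\mu_ix_i.
\]
The last maximum is earned by ignoring all reports. This proves the first claim and the upper bound.

For the lower bound, use the environment of Appendix~\ref{app:lower} with feasible set $X^\circ$, $\lambda=0$, $\kappa=p/(1-p)$ and $c<\delta$. Use the benchmark rule and verify every high report that receives a positive quality. By Lemma~\ref{lem:bench},
\[
\bar B_i(1)=(1-p)\bar Q_i(1)\le\frac{(1-p)(1+\kappa)}K=\frac1K,\qquad\bar B_i(0)=\frac1K,
\]
and both reports have interim total quality at least $1/K$. So the mechanism is BIC. Each verified agent contributes a value of at least $\delta$ at a cost of $c$. Hence
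\[
\WB\ge N(1-c/\delta)\big(1+\kappa(1-1/K)+o(1)\big).
\]

In an EPIC mechanism, $(1-p)Q_i(1,t_{-i})\le B_i(1,t_{-i})\le Q_i(0,t_{-i})$. So Lemma~\ref{lem:teams} applies with $y_i(t_{-i})=\E[x_i^T\mid(1,t_{-i})]$ and $\Lambda=1/(1-p)$. Together with \eqref{eq:district}, it gives $\WE\le N(1+\eta+o(1))$, and again $\WE\ge N$. Passing to the limit and letting $c\to0$, the lower bound on $\WB/\WE$ tends to $1+\kappa=1/(1-p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
(i) Remark~\ref{rem:epic}, Lemmas~\ref{lem:floor} and~\ref{lem:value}, and inequalities \eqref{eq:eval} and \eqref{eq:consulted} do not use the sign of the types. If $\delta=1$, then $\ql_i=\qh_i$, and \eqref{eq:default} gives $\E[g_i(t_i)]=\mu_i$. With every agent consulted, the mechanism therefore earns at least \eqref{eq:split} for every BIC mechanism.

(ii) Take a BIC mechanism modified as in Lemma~\ref{lem:floor}. Running it and setting the quality of every unverified agent to zero gives $B_i\equiv0$. This is an EPIC mechanism with payoff $\sum_iA_i$. Alternatively, the principal can ignore the reports, draw $x$ from the ex-ante distribution of the BIC mechanism, and set the quality of every agent with $\mu_i<0$ to zero. This earns $\sum_i\max\{\mu_i,0\}\E[x_i]\ge\sum_ib_i\mu_i$. By \eqref{eq:split}, $\WB\le2\WE$.

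For sharpness take $X^+$, $\kappa=1$, $c=\delta$ and $\lambda=\delta$, so that $\ell(1-\pi)=\delta\pi$. In \eqref{eq:WE} write
\[
x_i^D(1-\delta a_i)=(1-\delta)x_i^D+\delta x_i^D(1-a_i).
\]
Incentive compatibility gives
\[
\delta\,\E\big[\1\{t_i=1\}\,x_i^D(1-a_i)\big]\le\delta\pi\bar B_i(1)\le\delta\pi\bar Q_i(-\ell)=\ell\,\E\big[\1\{t_i=-\ell\}\,x_i\big].
\]
Hence \eqref{eq:district} and \eqref{eq:WE} yield $\WE\le N(1-\delta+\eta+o(1))$. By \eqref{eq:WB}, $\WB\ge N(2-2\delta-1/K+o(1))$. Since $\delta<1$, passing to the limit shows that no constant below $2$ is valid.

(iii) Take $X^\circ$, $\kappa=1$, $c=\delta$ and $\lambda=1$. Then $\mu_i=0$, and a constant allocation shows that $\WE\ge0$. Since $x^D$ is now the indicator of a whole district, the first two terms on the right of \eqref{eq:WE} sum to at most
\[
\E\Big[\sum_it_ix_i^D\Big]\le\E\Big[\max_k\sum_{i\text{ in district }k}t_i\Big]=O(\sqrt M),
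\]
by \eqref{eq:lln}. Thus $\WE\le N(\eta+o(1))$, while \eqref{eq:WB} gives $\WB\ge N(1-\delta-1/K+o(1))$. Passing to the limit completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
\item Ben-Porath, E., Dekel, E., Lipman, B.~L., 2014. Optimal allocation with costly verification. \emph{American Economic Review} 104, 3779--3813.
\item Ben-Porath, E., Dekel, E., Lipman, B.~L., 2019. Mechanisms with evidence: Commitment and robustness. \emph{Econometrica} 87, 529--566.
\item Chua, G.~A., Hu, G., Liu, F., 2023. Optimal multi-unit allocation with costly verification. \emph{Social Choice and Welfare} 61, 455--488.
\item Erlanson, A., Kleiner, A., 2019. A note on optimal allocation with costly verification. \emph{Journal of Mathematical Economics} 84, 56--62.
\item Erlanson, A., Kleiner, A., 2020. Costly verification in collective decisions. \emph{Theoretical Economics} 15, 923--954.
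\item Gershkov, A., Goeree, J.~K., Kushnir, A., Moldovanu, B., Shi, X., 2013. On the equivalence of Bayesian and dominant strategy implementation. \emph{Econometrica} 81, 197--220.
\item Hu, G., Li, Y., 2026. Vertical assignment with costly verification. arXiv:2612.01204.
\item Manelli, A.~M., Vincent, D.~R., 2010. Bayesian and dominant-strategy implementation in the independent private-values model. \emph{Econometrica} 78, 1905--1938.
\item Mylovanov, T., Zapechelnyuk, A., 2017. Optimal allocation with ex post verification and limited penalties. \emph{American Economic Review} 107, 2666--2694.
\item Scully, Z., Doval, L., 2024. Local hedging approximately solves Pandora's box problems with nonobligatory inspection. Working paper.
\item Townsend, R.~M., 1979. Optimal contracts and competitive markets with costly state verification. \emph{Journal of Economic Theory} 21, 265--293.
\item Whitmeyer, M., 2026. Wherefore BIC = DIC? arXiv:2609.26223.
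\end{list}

\end{document}
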